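\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
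\newcommand{\Os}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Wlc}{Wlc}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of constructibility for Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Serebrennikov's constructibility theorem for klt
Calabi--Yau pairs and of its two consequences: the finiteness of ample classes
of fixed volume up to automorphisms, and the finiteness of minimal models with
a bounded polarization. One application of the Cattani--Deligne--Kaplan theorem
lifts vector fields from the base of a family to a cyclic cover. The traces of
these lifts are regular, and their flows identify the polarized fibers.
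\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the birational models of a complex projective klt
Calabi--Yau pair and the way they sit in families. In the introduction we
restrict to \emph{K-torsion} varieties, meaning smooth projective varieties
whose canonical bundle has finite order. The Kawamata--Morrison--Totaro cone
conjecture \cite{Mor93,Kaw97,Tot10} asks for rational polyhedral fundamental
domains in the effective nef and movable cones of such a variety.
Serebrennikov \cite{Ser26a} proved, in every dimension, two finiteness
statements predicted by the conjecture and a constructibility theorem
underlying both. Our purpose is to give a simpler proof of these three theorems.

\begin{introthm}[Finiteness of ample orbits]\label{A}
Let $X$ be a K-torsion variety of dimension $d$, and let $N>0$. The numerical
classes of ample line bundles $A$ on $X$ with $A^d=N$ fall into finitely many
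$\Aut(X)$-orbits.
\end{introthm}

Earlier cases are due to Narasimhan and Nori for abelian varieties \cite{NN81},
Sterk for K3 surfaces \cite{Ste85}, Szendr\H{o}i for Calabi--Yau threefolds
\cite{Sze99}, and Huybrechts for hyperk\"ahler manifolds \cite{Huy18}. For
klt surface pairs the statement follows from Totaro's work \cite{Tot10}.

\begin{introthm}[Finiteness of minimal models]\label{B}
Let $X$ be a K-torsion variety of dimension $d$, and let $N>0$. Up to
isomorphism, only finitely many K-torsion varieties birational to $X$ carry a
very ample line bundle $A$ with $A^d\le N$.
\end{introthm}

The threefold case again goes back to \cite{Sze99}. For the third theorem, call
a birational map \emph{small} if it is an isomorphism in codimension one.

\begin{introthm}[Constructibility]\label{C}
Let $X$ be a K-torsion variety and $\X\to S$ a smooth projective morphism of
varieties. The set of $s\in S(\CC)$ such that $\X_s$ is isomorphic to $X$ is
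constructible. So is the set of $s\in S(\CC)$ such that there is a small map
$\X_s\dashrightarrow X$.
\end{introthm}

For the isomorphism locus, special cases appear in \cite{Huy18} and
\cite{Xu25}. We prove all three theorems for klt pairs with rational boundary,
as in \cite[Theorem 4.3 and Section 5.2]{Ser26a}, together with the variant for
very movable classes; see Section~\ref{sec:app}. The later papers
\cite{Ser26b,Ser26c} extend these results, and both build on \cite{Ser26a}.

The proof in \cite{Ser26a} runs as follows. One attaches to a family the
transcendental part of a modified variation of Hodge structure on a cyclic
cover, and controls its rank by the Cattani--Deligne--Kaplan theorem
\cite{CDK95}. Algebraicity of period maps \cite{BBT23} shows that its period map
is constant. One extends this map to a compactification, deduces from the
canonical bundle formula that the moduli divisor is torsion, and applies
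Ambro's isotriviality theorem \cite{Amb05}. A separate criterion, proved with
flag Hilbert schemes and Picard schemes, then leads to Theorem~\ref{A}.

Of these tools we keep only the cyclic cover, its transcendental lattice, and
the theorem of \cite{CDK95}. Suppose that a dense set of fibers is crepant
birational to a fixed pair.
\begin{enumerate}
\item The cyclic covers of these fibers contain one fixed Hodge lattice $T$.
We apply \cite{CDK95} to the isometric embeddings of $T$, which are Hodge
classes of constant norm. It follows at once that the holomorphic top forms on
the covers span a flat bundle.
\item Flatness lets us lift any vector field on the base to the cover, with
poles bounded by the zeros of a top form. Two inequalities between orders of
vanishing show that the trace of the lift is regular on the original family
and tangent to the boundary.
\item The flows of these vector fields identify nearby fibers, and they
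preserve the Chern class of a polarization. This gives Theorems~\ref{A},
\ref{B} and~\ref{C} together.
\end{enumerate}
No period map, moduli divisor, compactification of the base or terminalization
is needed. Nor is the criterion \cite[Theorem D]{Ser26a}, which we do not
reprove.

Several ideas here are borrowed. The use of periods for such finiteness
questions goes back to \cite{Sze99}, and the use of the transcendental lattice
is from \cite{Ser26a}; see also \cite[Section 4]{Xu25}. Regarding morphisms of
Hodge structures as Hodge classes is standard. The principle behind (2), that
the periods of the cyclic cover detect the Kodaira--Spencer class, is due to
Kawamata \cite{Kaw85} and, for pairs, to Ambro \cite[Section 2]{Amb05}. We
prove the form of it that we need directly.

\section{Preliminaries}

\subsection{Notation and conventions}
Schemes are separated and of finite type over $\CC$, and varieties are
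integral. Points are closed, except in Section~\ref{sec:constr}. To
\emph{shrink} a variety is to replace it by a dense affine open subset. We
follow \cite{KM98} for singularities of pairs.

A \emph{klt $0$-pair} consists of a normal projective variety $X$ and an
effective $\QQ$-divisor $B$ such that $(X,B)$ is klt and $K_X+B\equiv0$. We fix
such a pair, of dimension $d\ge1$, for the rest of the paper. By abundance for
numerically trivial klt pairs \cite[Corollary V.4.9]{Nak04}, we have
$K_X+B\sim_\QQ0$; in the K-torsion case this holds by definition. Let $m$ be the
least positive integer such that $mB$ is integral and $m(K_X+B)\sim0$. There is
a rational $m$-canonical form $\sigma_X$, unique up to a scalar, with
\[
\dv_X\sigma_X=-mB .
\]
On a resolution $Y\to X$, the crepant pullback of $B$ is
$-\frac1m\dv_Y\sigma_X$. Thus the klt condition says that
$\ord_P\sigma_X>-m$ for every prime divisor $P$ over $X$.

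\begin{definition}
A \emph{model} of $(X,B)$ is a pair $(X',B')$, with $X'$ a normal projective
variety and $B'\ge0$, such that $\dv_{X'}\sigma_X=-mB'$ under some birational
identification of $X'$ with $X$.
\end{definition}

Equivalently, $B'$ is effective and $(X',B')$ is crepant birational to $(X,B)$.
These are the projective wlc models in the $0$-class of $(X,B)$, in the
terminology of \cite{Ser26a}. A model is again a klt $0$-pair, with the same
integer $m$ and the same form.

\begin{construction}\label{cover}
Write $\sigma_X=\varphi\,\alpha^{\otimes m}$, where $\alpha$ is a rational
$d$-form and $\varphi\in\CC(X)$. By minimality of $m$, the function $\varphi$ is
not a $p$-th power for any prime $p\mid m$. Hence $\CC(X)(\varphi^{1/m})$ is a
cyclic field extension of degree $m$. It is the same for all models of $(X,B)$.
Let $Z$ be any smooth projective variety with this function field, and put
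$\omega=\varphi^{1/m}\alpha$.

If $Q\subset Z$ is a prime divisor, then $\ord_Q$ restricts on $\CC(X)$ to
$e\cdot\ord_P$ for some $e\ge1$ and some prime divisor $P$ over $X$
\cite[Lemma 2.45]{KM98}. A generator of the canonical sheaf at $P$ vanishes to
order $e-1$ along $Q$. This gives the Hurwitz formula
\begin{equation}\label{hurwitz}
1+\ord_Q\omega=e\Bigl(1+\frac1m\ord_P\sigma_X\Bigr).
\end{equation}
The right side is positive because $(X,B)$ is klt. So $\omega$ is a holomorphic
form on $Z$.
\end{construction}

\subsection{Bounded families}

\begin{definition}
A \emph{family} $(\X/S,\B)$ is a projective morphism of schemes
$f\colon\X\to S$ with a formal sum $\B=\sum b_i\B_i$ of closed subschemes of
$\X$, where the $b_i$ are nonzero real numbers. Its fiber over $s$ \emph{is a
pair} if $\X_s$ is a normal variety and the schemes $(\B_i)_s$ are distinct
prime divisors on it. We then put $\B_s=\sum b_i(\B_i)_s$. The family is
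\emph{elementary} if $S$ is a smooth variety, $\X$ and all $\B_i$ are flat over
$S$, and every fiber is a pair. In that case $\X$ is a normal variety and the
$\B_i$ are prime divisors.
\end{definition}

\begin{lemma}\label{bounded}
Let $N>0$. There are an integer $r>0$ and finitely many families $(\X/S,\B)$,
each with a line bundle $\A$ on $\X$, with the following property. If $(X',B')$
is a model of $(X,B)$ and $A'$ is an ample line bundle on $X'$ with
$(A')^d\le N$, then $(X',B';rA')$ is isomorphic to a fiber $(\X_s,\B_s;\A_s)$ of
one of them.
\end{lemma}

\begin{proof}
By effective base point freeness \cite[Theorem 1.1 and Lemma 1.2]{Kol93}, there
is $r=r(d)$ such that $rA'$ is very ample for every ample line bundle $A'$ on a
klt $0$-pair of dimension $d$. Put $H=rA'$. Since
$h^0(H)\le H^d+d\le r^dN+d$, it embeds $X'$ with bounded degree in a fixed
projective space. The intersection of $d-1$ general members of $|H|$ is a smooth
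connected curve, of genus $g$ say, in the smooth locus of $X'$. By adjunction,
\[
B'\cdot H^{d-1}=-K_{X'}\cdot H^{d-1}=(d-1)H^d+2-2g\le(d-1)r^dN+2 .
\]
The nonzero coefficients of $B'$ lie in $\{\frac1m,\dots,\frac{m-1}m\}$, so the
number and the degrees of its components $B'_i$ are bounded. Subvarieties of
bounded degree in a fixed projective space have finitely many Hilbert
polynomials \cite[Lemme 2.5]{Gro61}. For each choice of the coefficients and of
the Hilbert polynomials of $X'$ and the $B'_i$, take for $S$ the closed
subscheme of the product of Hilbert schemes defined by $B'_i\subset X'$. Use the
universal subschemes and $\A=\Os(1)$.
\end{proof}

\section{Periods}

\subsection{Birational Hodge theory}
Let $Z$ be a smooth projective variety of dimension $d$. Equip
$H(Z)=H^d(Z,\ZZ)/\text{torsion}$ with the form
$\langle a,b\rangle=(-1)^{d(d-1)/2}\int_Za\cup b$. Let $T(Z)_\QQ$ be the smallest
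rational Hodge substructure of $H^d(Z,\QQ)$ whose complexification contains
$H^{d,0}(Z)$. The \emph{transcendental lattice} is $T(Z)=T(Z)_\QQ\cap H(Z)$.

\begin{lemma}\label{lattice}
The lattice $T(Z)$ lies in the primitive cohomology of every ample class, and
so is polarized by $\langle\ ,\ \rangle$. As a polarized integral Hodge
structure, it is a birational invariant of $Z$.
\end{lemma}

\begin{proof}
Primitive cohomology is a Hodge substructure containing $H^{d,0}$, which proves
the first claim. For the second, it suffices to consider a birational morphism
$p\colon Z'\to Z$ of smooth projective varieties. The map
$p^*\colon H(Z)\to H(Z')$ is an isometric embedding of Hodge structures and is
bijective on $H^{d,0}$. By minimality it identifies $T(Z)_\QQ$ with
$T(Z')_\QQ$. Its image is saturated because $p_*p^*=\mathrm{id}$, so it
identifies the lattices as well.
\end{proof}

We use the following general theorem on Hodge loci.

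\begin{theorem}[{\cite[Theorem 1.1]{CDK95}}]\label{cdk}
Let $\WW$ be a variation of integral Hodge structures of weight $0$ on a smooth
variety $S$, with polarization $q$, and let $c$ be an integer. Consider the
analytic space $S^{(c)}$ of pairs $(s,u)$, where $u\in\WW_s$ is integral of type
$(0,0)$ and $q(u,u)\le c$. Then $S^{(c)}$ is algebraic and finite over $S$.
\end{theorem}

Here $S^{(c)}$ is a subspace of the \'etal\'e space of the local system $\WW$.
In particular, $u$ is locally constant on it in a flat trivialization.

\begin{proposition}\label{flat}
Let $h\colon\Z\to S$ be a smooth projective morphism with connected fibers over
a smooth affine variety. Suppose that $\Z_s$ is birational to $Z$ for a Zariski
dense set of $s$. Then the subbundle $F^d=h_*\Omega^d_{\Z/S}$ of
$R^dh_*\CC\otimes\Os_S$ is preserved by the Gauss--Manin connection $\nabla$.
\end{proposition}

\begin{proof}
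Put $T=T(Z)$. Let $\VV$ be the primitive part of $R^dh_*\ZZ/\text{torsion}$ for
a relatively ample class. The variation $\WW=\Hom(T,\VV)$ has weight $0$. It is
polarized by $q(u,u')=\delta\operatorname{tr}(u^\dagger u')$, where $u^\dagger$
is the adjoint of $u$ and $\delta=|\operatorname{disc}T|$ clears denominators.
If $u$ is an isometric embedding, then $u^\dagger u=\mathrm{id}$, so $q(u,u)$
equals the constant $c=\delta\operatorname{rk}T$.

Being isometric is a locally constant condition on $S^{(c)}$, so it defines a
union of connected components. By Theorem~\ref{cdk}, the set of $s$ admitting an
isometric embedding of Hodge structures $T\to\VV_s$ is therefore Zariski closed.
It is dense by Lemma~\ref{lattice}, so it is all of $S$.

Trivialize $\VV$ over a small ball $\Delta\subset S$. There are countably many
isometric embeddings $u$ of $T$ into this lattice. Each is a morphism of Hodge
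structures over a closed analytic subset of $\Delta$, and these subsets cover
$\Delta$. By Baire's theorem one of them equals $\Delta$. For the corresponding
$u$ we have $u(T^{d,0})\subseteq H^{d,0}(\Z_s)$ for all $s\in\Delta$. Both spaces
have dimension $h^{d,0}(Z)$, since this number is invariant under birational
maps and deformations. So $F^d$ is spanned over $\Delta$ by flat sections.
\end{proof}

\subsection{Lifting vector fields}

\begin{corollary}\label{lift}
In the setting of Proposition~\ref{flat}, let $\omega$ be a nonzero section of
$\Omega^d_{\Z/S}$, with divisor $E\ge0$. Then every vector field $v$ on $S$
lifts to a section of $T_\Z(E)$.
\end{corollary}

\begin{proof}
Consider the exact sequence
\[
0\to T_{\Z/S}(E)\to T_\Z(E)\to(h^*T_S)(E)\to0 .
\]
The obstruction to lifting $h^*v$ is the image in $H^1(\Z,T_{\Z/S}(E))$ of the
Kodaira--Spencer class $\kappa(v)\in H^1(\Z,T_{\Z/S})$. Contraction with
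$\omega$ is an isomorphism $T_{\Z/S}(E)\cong\Omega^{d-1}_{\Z/S}$. As $S$ is
affine, the obstruction becomes
\[
\kappa(v)\mathbin{\lrcorner}\omega\in H^0\bigl(S,R^1h_*\Omega^{d-1}_{\Z/S}\bigr)
=H^0(S,F^{d-1}/F^d).
\]
By Griffiths' formula \cite[Section 10.2]{Voi02}, this section is, up to sign,
$\nabla_v\omega$ modulo $F^d$. It vanishes by Proposition~\ref{flat}.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $(\X/S,\B)$ be a family and $\A$ a line bundle on $\X$. Let $W$ be the set
of points of $S$ whose fiber is a model of $(X,B)$. Then $W$ is a finite union
of locally closed subvarieties $S_j$ with the following property: for all
$s,t\in S_j$ there is an isomorphism
\begin{equation}\label{iso}
\phi\colon(\X_s,\B_s)\to(\X_t,\B_t)\quad\text{with}\quad\phi^*\A_t\equiv\A_s .
\end{equation}
\end{theorem}

\begin{proof}
By Noetherian induction we may assume that $S$ is a variety in which $W$ is
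dense. It then suffices to find \eqref{iso} for all $s,t\in S$ after shrinking
$S$; this also forces $W=S$. Having a geometric fiber that is a pair is a
constructible condition \cite[\S9]{EGA}. So, by generic flatness, we may assume
that the family is elementary, $S$ is affine, and $T_S$ is free. Since
$W\ne\varnothing$, the divisor $m\B$ is integral and $0<b_i<1$.

\smallskip\noindent
\textbf{Step 1.} \emph{After shrinking $S$, there is a rational relative
$m$-canonical form $\sigma$ with $\dv\sigma=-m\B$.}

Let $\F=\Os_\X(m(K_{\X/S}+\B))$. Being reflexive, $\F$ is the kernel of a map of
vector bundles. By generic flatness the same holds for $\F|_{\X_s}$ when $s$ is
general. Hence $\F|_{\X_s}=\Os_{\X_s}(m(K_{\X_s}+\B_s))$, as both sheaves are
reflexive and they agree on the smooth locus. By generic base change, sections
of $\F|_{\X_s}$ extend to $\X$ for general $s$. Choose such a point $s$ in $W$.
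Then $\F|_{\X_s}$ is trivial, and we extend a generator to a section $\sigma$ of
$\F$. By Nakayama's lemma and properness, $\sigma$ generates $\F$ over a
neighborhood of $s$. Shrink $S$ accordingly. The restriction of $\sigma$ to any
fiber $\X_t$ then has divisor $-m\B_t$.

\smallskip\noindent
\textbf{Step 2.} \emph{We form the cyclic cover in the family.}

Let $\X^\circ$ be the complement of $\operatorname{Supp}\B$ in the smooth locus
of $f$. The $m$-th roots of $\sigma$ form an \'etale $\mu_m$-cover
$\Z^\circ\to\X^\circ$, which carries a relative $d$-form $\omega$ with
$\omega^{\otimes m}=\sigma$. For $s\in W$, the fiber $\Z^\circ_s$ is irreducible
and birational to the variety $Z$ of Construction~\ref{cover}. In particular
$\Z^\circ$ is irreducible. Normalize $\X$ in its function field and resolve
singularities, to obtain a smooth variety $\Z\supseteq\Z^\circ$ projective over
$\X$.

Shrink $S$ so that $h\colon\Z\to S$ is smooth and $\Z^\circ_s$ is dense in
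$\Z_s$ for all $s$. We may also assume that the zero and polar divisors of
$\omega$ have no common component on any fiber. For $s\in W$ the form
$\omega|_{\Z_s}$ is holomorphic, by Construction~\ref{cover}. So the polar
divisor misses a fiber, and after shrinking once more we have
$E=\dv\omega\ge0$. Corollary~\ref{lift} now applies to $h$ and $\omega$.

\smallskip\noindent
\textbf{Step 3.} \emph{Every vector field $v$ on $S$ lifts to a derivation of
$\Os_\X$ that preserves the ideal of each $\B_i$.}

Lift $v$ to a section $\xi$ of $T_\Z(E)$, and regard $\xi$ as a derivation of
$\CC(\Z)$. Put
\[
D(g)=\frac1m\operatorname{Tr}_{\CC(\Z)/\CC(\X)}(\xi g),\qquad g\in\CC(\X).
\]
The trace is $\CC(\X)$-linear, so $D$ is a derivation of $\CC(\X)$ extending $v$.

Let $P\subset\X$ be a prime divisor, and let $b\ge0$ be its coefficient in $\B$.
The extensions of $\ord_P$ to $\CC(\Z)$ are given by the prime divisors
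$Q\subset\Z$ over $P$. The Galois group permutes these valuations, and they have
a common ramification index $e$. Since $K_S$ is trivial, we may treat $\sigma$
and $\omega$ as absolute forms. The Hurwitz formula \eqref{hurwitz} for
$\Z\to\X$ gives $\ord_QE=e(1-b)-1$. Hence, for $g\in\Os_{\X,P}$,
\[
\ord_Q(\xi g)\ge-\ord_QE=1-e(1-b)>-e .
\]
If $g$ vanishes along $P$, then $dg$ vanishes to order at least $e-1$ along $Q$,
and so
\[
\ord_Q(\xi g)\ge(e-1)-\ord_QE=eb .
\]
These bounds hold for every $Q$ over $P$. They therefore hold for all Galois
conjugates of $\xi g$, and so for $D(g)$. Dividing by $e$, we find that
$\ord_PD(g)>-1$ in the first case and $\ord_PD(g)\ge b$ in the second. Orders
are integers, so $D$ preserves $\Os_{\X,P}$, and it preserves the maximal ideal
when $b>0$. As $\X$ is normal, the claim follows.

\smallskip\noindent
\textbf{Step 4.} \emph{We integrate.}

A derivation of $\Os_\X$ has a local holomorphic flow, even at singular points,
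and the flow preserves every subvariety whose ideal the derivation preserves
\cite{Kau65}. Indeed, embed an affine open subset in $\mathbb{A}^n$ and extend
the derivation to a vector field. Along a trajectory, the generators of an
invariant ideal satisfy a homogeneous linear system of differential equations,
so they vanish identically if they vanish initially.

Lift a basis $v_1,\dots,v_k$ of $T_S$ by Step 3, and fix $s\in S$. Since $f$ is
proper, the flows of the lifts are defined for a uniform time near $\X_s$. They
cover the flows of the $v_i$. Composing them for times
$\tau=(\tau_1,\dots,\tau_k)$ in a small polydisc gives biholomorphic maps
\[
\phi_\tau\colon(\X_s,\B_s)\to(\X_{s(\tau)},\B_{s(\tau)}),
\]
where the points $s(\tau)$ fill a neighborhood of $s$. These maps are algebraic
by GAGA. As maps into $\X$ they are homotopic to the inclusion $\phi_0$, so
$c_1(\phi_\tau^*\A)=c_1(\A_s)$. Thus the equivalence relation on $S(\CC)$
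defined by \eqref{iso} has open classes in the analytic topology. Since
$S(\CC)$ is connected, there is only one class.
\end{proof}

\begin{remark}
The klt condition is used to get $E\ge0$ in Step 2, and effectivity of the
boundary is used in the first inequality of Step 3. The examples in
\cite[Section 5.3]{Ser26a} show that neither hypothesis can be dropped.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Constructibility}\label{sec:constr}
Let $(\X/S,\B)$ be a family. For a point $s\in S$, not necessarily closed, we
compare the geometric fiber over $s$ with the base change of $(X,B)$ to
$\overline{\kappa(s)}$. Define subsets
\[
\Iso\subseteq\Iso^1\subseteq\Wlc\subseteq S
\]
by requiring that the former be, respectively, isomorphic to the latter, a model
of it through a small map, or any model of it.

\begin{theorem}\label{constr}
The subsets $\Iso$, $\Iso^1$ and $\Wlc$ of $S$ are constructible.
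\end{theorem}

\begin{proof}
Let $R$ be one of the three sets, and apply Theorem~\ref{main} with
$\A=\Os_\X$. A closed point of $R$ lies in $W$, and membership in $R$ depends
only on the isomorphism class of the fiber. So $R$ has the same closed points as
a union $R'$ of some of the $S_j$.

To treat the other points, choose a countable field $k_0\subset\CC$ over which
$(X,B)$, the family and all $S_j$ are defined. For any $s\in S$, the field
$\overline{\kappa(s)}$ is $k_0$-isomorphic to $\CC$, because both are
algebraically closed and have the cardinality of the continuum. Such an
isomorphism turns the geometric point over $s$ into a closed point $t$ lying in
the same sets $S_j$. It carries the geometric fiber over $s$ to the fiber over
$t$, and the base change of $(X,B)$ to $(X,B)$. Hence
$s\in R\iff t\in R\iff t\in R'\iff s\in R'$.
\end{proof}

Theorem~\ref{C} is the case $B=0$, $\B=0$. Indeed, a small map preserves the
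equation $\dv\sigma_X=0$, so a fiber with a small map to $X$ is a model of
$(X,0)$.

\subsection{Consequences of the cone conjecture}
Both finiteness theorems are special cases of the next statement; compare
\cite[Theorem B]{Ser26b}.

\begin{theorem}\label{finite}
Let $N>0$. Consider the triples $(X',B';A')$, where $(X',B')$ is a model of
$(X,B)$ and $A'$ is an ample line bundle with $(A')^d\le N$. There are finitely
many such triples up to isomorphisms of pairs that preserve the numerical class
of the line bundle. In particular:
\begin{enumerate}
\item the numerical classes of ample line bundles $A$ on $X$ with $A^d=N$ form
finitely many $\Aut(X,B)$-orbits;
\item up to isomorphism, only finitely many models of $(X,B)$ carry an ample
line bundle of volume at most $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} to each of the finitely many families of
Lemma~\ref{bounded}. This gives finitely many classes of triples $(X',B';rA')$,
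and the numerical class of $rA'$ determines that of $A'$. For (1), take
$(X',B')=(X,B)$. For (2), forget $A'$.
\end{proof}

Theorem~\ref{A} is (1) with $B=0$. Theorem~\ref{B} follows from (2), since a
K-torsion variety $X'$ birational to a K-torsion variety $X$ is a model of
$(X,0)$. Indeed, $\dv_{X'}\sigma_X$ is effective by the birational invariance of
pluricanonical forms, and it is numerically trivial, so it is zero.

Finally, call a line bundle $M$ on $X$ \emph{very movable} if $|M|$ has no fixed
divisor and defines a small birational map onto its image. Let $\PsAut(X,B)$ be
the group of small birational self-maps of $X$ that preserve $B$.

\begin{corollary}
Let $N>0$. Up to numerical equivalence and strict transform by $\PsAut(X,B)$,
there are finitely many very movable line bundles $M$ on $X$ with $\vol(M)=N$.
\end{corollary}

\begin{proof}
Let $\psi\colon X\dashrightarrow X'$ be the small map to the normalization of
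the image of $|M|$, and let $A'$ be the pullback of $\Os(1)$ to $X'$. Then
$(X',\psi_*B)$ is a model of $(X,B)$. The line bundle $A'$ is ample with strict
transform $M$, so $(A')^d=\vol(M)=N$. By Theorem~\ref{finite}, these triples
fall into finitely many classes.

Suppose that $M_1$ and $M_2$ give the same class, through an isomorphism
$\phi\colon X'_1\to X'_2$. Then $\gamma=\psi_2^{-1}\circ\phi\circ\psi_1$ lies in
$\PsAut(X,B)$, and $\gamma^*M_2-M_1$ is the strict transform of
$\phi^*A'_2-A'_1\equiv0$. On a common resolution $Y$ of $X$ and $X'_1$, a positive
multiple of the latter bundle lies in $\Pic^0(Y)$. We have $\Pic^0(Y)=\Pic^0(X)$
because klt singularities are rational \cite[Theorem 5.22]{KM98}. Hence
$\gamma^*M_2-M_1$ is $\QQ$-Cartier and numerically trivial.
\end{proof}

\end{document}
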